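# Quantum Games with Pure Nash Equilibrium and Optimal Ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a unitary strategy space must be for the Nash theorem to hold for all initial states and all bounded payoff operators. For a fixed number of players with $d$-level registers, a pure $\varepsilon$-equilibrium always exists if each player has an ancilla of dimension $O(d/\varepsilon)$. For a pure product initial state, dimension $O(\sqrt{\log d}/\varepsilon)$ is enough. We prove matching lower bounds, and show that exact equilibrium requires dimension $d^2$.

## I. Introduction

In a quantum game [1,2] the players act on a shared quantum state, and their payoffs are read from the final state. If the strategies are unitary operations on the players' registers, a pure Nash equilibrium may fail to exist [3]. It is restored by allowing mixtures of unitaries [4] or arbitrary quantum channels. The Nash theorem for channels is due to Lee and Johnson [5], and Bostanci and Watrous [6] studied its complexity in general interactive games. To play an arbitrary channel on $d$ levels by one unitary, however, a player needs an ancilla of dimension $d^2$.

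Liu and Sun [7] considered arbitrary Hermitian payoff operators, with simultaneous or successive moves. They asked for a limited strategy space in which equilibrium does not depend on a careful choice of parameters. They proved existence for two qubit models, in which each of two players chooses a rotation angle and the payoff operators obey a sign condition.

Classically, the analogous question is answered by sampling. A two-player game with $d$ actions has an $\varepsilon$-equilibrium with support $O(\varepsilon^{-2}\log d)$ [8]. The matrix form of this argument, used by Ghosh and Watrous [9], gives the same bound for players who only prepare states. Lancien and Winter [10] compress any channel to $O(d\log d)$ Kraus operators at fixed accuracy, but their guarantee does not cover entangled inputs. We know of no earlier bound below $d^2$ for games with an arbitrary entangled initial state.

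In this paper we settle the question up to constant factors, for each fixed number of players. Our main result, Theorem 2, says that an ancilla of dimension $O(d/\varepsilon)$ gives a pure $\varepsilon$-equilibrium in every game, static or dynamic. For state preparation, Theorem 1 replaces the sampling bound by its square root. Theorem 3 shows that both bounds are optimal, and that the error cannot be removed with any ancilla of dimension below $d^2$.

The proof combines the rank reduction of Barvinok and Pataki with Spencer's partial colouring [11], and uses a resolvent barrier in the spirit of Batson, Spielman and Srivastava [12]. Counting free directions through the second variation of a potential is known from sparsification [13]. Friedland's variational argument [14] is the closest to our Proposition. Related resolvent methods appear in the proofs of the matrix Spencer conjecture [15], whose results we do not use. The ingredients specific to this paper are the variance bound of Lemma 2 and the operator-valued barrier of Section V.

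## II. Generalized Quantum Games with Ancillas

Fix $N,d\ge2$ and $r\ge1$. A game consists of a finite-dimensional Hilbert space $V$, a density matrix $\rho$ on $V$, and Hermitian payoff operators $P_1,\dots,P_N$ on $V$ with $\|P_i\|\le1$. Player $i$ controls a register $V_i$, which is a tensor factor of $V$ of dimension at most $d$. He also has a private ancilla $\mathbb C^r$ in the state $|0\rangle$. His strategy space $S_i$ is the unitary group of $V_i\otimes\mathbb C^r$. With $U=U_N\cdots U_1$, the payoffs are

$$f_i=\operatorname{Tr}(P_i\rho_f),\qquad \rho_f=\operatorname{Tr}_{\rm anc}\big[U(\rho\otimes|0\cdots0\rangle\langle0\cdots0|)U^\dagger\big].\tag{1}$$

This is a game in the sense of [7] on the enlarged space. We call it *static* if $V=V_1\otimes\cdots\otimes V_N\otimes R$, where $R$ is held by a referee. Otherwise it is *dynamic*: the registers may overlap and the moves need not commute. A *pure $\varepsilon$-equilibrium* is a choice of $U_1,\dots,U_N$ from which no player gains more than $\varepsilon$ by changing his own unitary.

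A strategy matters only through the channel it induces. We regard this as a channel from an input space $A_j\subseteq V_j$ to $V_j$, with $\dim A_j\le m$. In general we take $A_j=V_j$ and $m=d$. In a static game we may instead take $A_j$ to be the support of the reduced state of $\rho$ on $V_j$. Since an isometry extends to a unitary, $S_j$ induces exactly the channels of Kraus rank at most $r$.

The set of all channels is compact and convex, and each payoff is affine in each channel. Kakutani's theorem therefore gives an exact equilibrium $\Phi^*=(\Phi_1^*,\dots,\Phi_N^*)$ among channels [5,6]. Fix any such equilibrium. Let $\rho_j$ be the state of $A_j$ when it reaches player $j$, and put

$$\sigma_j=\rho_j+I/m,\qquad\text{so that}\quad \sigma_j\ge\rho_j,\quad\sigma_j\ge I/m,\quad\operatorname{Tr}\sigma_j\le2.\tag{2}$$

Call a profile of channels *admissible* if it has the same states $\rho_j$ and the same payoffs as $\Phi^*$.

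Enlarging $V$, we may assume $\rho=|\psi\rangle\langle\psi|$. Given a profile $\Phi$, choose Stinespring isometries $W_l:A_l\to V_l\otimes E_l$. Let $\mathcal K_j$ be the space of operators $A_j\to V_j$ with the Hilbert–Schmidt inner product. For $K\in\mathcal K_j$ define

$$T_jK=W_N\cdots W_{j+1}\,K\sigma_j^{-1/2}\,W_{j-1}\cdots W_1|\psi\rangle,\qquad X_j=T_j^\dagger P_jT_j.\tag{3}$$

The Hermitian operator $X_j$ on $\mathcal K_j$ depends only on the other players' channels, and is linear in each of them. For an admissible profile,

$$\|T_jK\|^2=\operatorname{Tr}(K\sigma_j^{-1/2}\rho_j\sigma_j^{-1/2}K^\dagger)\le\|K\|_2^2,$$

so $T_j$ is a contraction. Write $X_j^*$ for the operator belonging to $\Phi^*$.

*Lemma 1. Suppose an admissible profile satisfies $X_j\le X_j^*+\delta I$ for all $j$, with $\delta\ge0$. Then no player gains more than $2\delta$ by switching to any channel.*

Proof. If $\Psi$ has Kraus operators $L_a$, then

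$$f_j(\Psi,\Phi_{-j})=\sum_a\big\langle L_a\sigma_j^{1/2},\,X_j(L_a\sigma_j^{1/2})\big\rangle,\qquad\sum_a\|L_a\sigma_j^{1/2}\|_2^2=\operatorname{Tr}\sigma_j\le2.$$

Hence $f_j(\Psi,\Phi_{-j})\le f_j(\Psi,\Phi^*_{-j})+2\delta\le f_j(\Phi^*)+2\delta=f_j(\Phi)+2\delta$. ∎

It remains to lower the Kraus ranks while controlling the $X_j$. We do this first in an abstract form, and then apply it with two different potentials.

## III. Abstract Rank Reduction

Fix an admissible profile and a player $i$ whose channel has Kraus rank $s$. By the unitary freedom in the Kraus representation, choose Kraus operators with

$$\operatorname{Tr}(\sigma_iK_a^\dagger K_b)=p_a\delta_{ab},\qquad p_1\le\cdots\le p_s.$$

Put $k=\lceil s/2\rceil$ and $p=4/s$. Since $\sum_ap_a\le2$, we have $p_a\le2/(s-k+1)\le p$ for $a\le k$. For a Hermitian $k\times k$ matrix $H$, set

$$\Phi_i^H(Y)=\Phi_i(Y)+\sum_{a,b\le k}H_{ab}K_bYK_a^\dagger.\tag{4}$$

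If $H\ge-I$, this map is completely positive. Its Kraus rank is at most $s$ minus the multiplicity of the eigenvalue $-1$ of $H$. Replacing $\Phi_i$ by $\Phi_i^H$ changes $X_j$ to $X_j+\Lambda_j(H)$, where $\Lambda_i=0$ and

$$\Lambda_j(H)=\sum_{a,b\le k}H_{ab}T_{ja}^\dagger P_jT_{jb}\qquad(j\ne i).$$

Here $T_{ja}$ is defined by (3) with $K_a$ in place of $W_i$.

*Lemma 2. For each $j$ there is a completely positive map $\tau_j$, defined on the operators on $\mathcal K_j$, with the following properties.*

1. *$\|\tau_j(I)\|\le m$, and $\operatorname{Tr}\tau_j(G)\le\operatorname{Tr}G$ for $G\ge0$.*
2. *$\tau_j$ does not depend on $\Phi_i$. In a static game it depends neither on $i$ nor on the profile.*
3. *For every $G\ge0$ and every Hilbert–Schmidt orthonormal family $\{\Delta_\alpha\}$ of Hermitian $k\times k$ matrices,*

$$\sum_\alpha\Lambda_j(\Delta_\alpha)\,G\,\Lambda_j(\Delta_\alpha)\le pm\,\|\tau_j(G)\|\,I.\tag{5}$$

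Proof. If the game is static or $j\ge i$, define $\tau_j(|K\rangle\langle L|)=KL^\dagger$. This is the partial trace over the input space, so properties 1 and 2 hold. For $j=i$, (5) is trivial.

Let $j\ne i$. Each term in (5) is positive, so we may complete the family to a basis. Then $\sum_\alpha(\Delta_\alpha)_{ab}(\Delta_\alpha)_{ce}=\delta_{ae}\delta_{bc}$, and the left side of (5) equals

$$\sum_{a\le k}T_{ja}^\dagger P_j\,\Theta\,P_jT_{ja},\qquad\Theta=\sum_{b\le k}T_{jb}GT_{jb}^\dagger.$$

This is at most $\|\Theta\|I$, because $\|P_j\|\le1$ and $\sum_aT_{ja}^\dagger T_{ja}\le T_j^\dagger T_j\le I$. So it suffices to prove $\|\Theta\|\le pm\|\tau_j(G)\|$.

Suppose first that $i$ moves before $j$. In a static game we may always assume this, since the moves commute. Write

$$T_{ja}K=WK\sigma_j^{-1/2}\psi_a,$$

where $W$ is the product of the isometries after $j$, and $\psi_a$ is the vector that reaches $j$ when $i$ applies $K_a$. The Gram matrix of $\psi_1,\dots,\psi_k$ is $[\operatorname{Tr}(\rho_iK_a^\dagger K_b)]$. It is at most $pI$ because $\rho_i\le\sigma_i$. Hence $\sum_{a\le k}|\psi_a\rangle\langle\psi_a|\le pI$. For $G=|K\rangle\langle K|$ we get

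$$\Theta\le p\,W(K\sigma_j^{-1}K^\dagger\otimes I)W^\dagger\le pm\,W(\tau_j(G)\otimes I)W^\dagger.$$

By linearity the outer inequality holds for all $G\ge0$.

Suppose next that the game is dynamic and $j<i$, so that $A_i=V_i$ and $m=d$. Write $T_{ja}=WK_aJ$. Here $W$ is the product of the isometries after $i$, and $J$ sends $K$ to the vector that reaches $i$. Like $T_j$, the map $J$ is a contraction, and it does not involve $\Phi_i$. Define

$$\tau_j(G)=\operatorname{Tr}_{V_i}(JGJ^\dagger).$$

Properties 1 and 2 follow. Since $\sigma_i\ge I/m$, the Hilbert–Schmidt Gram matrix of $K_1,\dots,K_k$ is at most $pmI$. Therefore the map

$$Y\mapsto pm\operatorname{Tr}(Y)\,I-\sum_{a\le k}K_aYK_a^\dagger$$

has a positive Choi matrix and is completely positive. Applying it to the factor $V_i$ of $JGJ^\dagger$ gives $\Theta\le pm\,W(I\otimes\tau_j(G))W^\dagger$. ∎

Now keep the other players' channels fixed. Let $\phi$ be a smooth real function of Hermitian tuples $X=(X_1,\dots,X_N)$. We call $\phi$ a *$(q,\kappa)$-potential* for player $i$ if the following holds for every admissible choice of $\Phi_i$ and at every point $X$. There is a subspace of codimension at most $q$ in the Hermitian $k\times k$ matrices, in which every orthonormal family satisfies

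$$\sum_\alpha\frac{d^2}{dt^2}\phi\big(X+t\Lambda(\Delta_\alpha)\big)\Big|_{t=0}\le\kappa p.\tag{6}$$

*Proposition. Let $\phi$ be a $(q,\kappa)$-potential for player $i$ with $\kappa>0$. Put $q'=q+Nm^2+N+1$ and suppose $r^2\ge128q'$. Then $\Phi_i$ can be replaced by a channel of Kraus rank at most $r$ so that the profile stays admissible and $\phi$ increases by at most $550\,\kappa/r^2$.*

Proof. Suppose $s>r$, so that $q'\le k^2/32$. Impose the following conditions on $H$:

- $\Phi_i^H$ is trace preserving;
- the states $\rho_j$ with $j\ne i$ are unchanged;
- the $N$ payoffs are unchanged;
- $\operatorname{Tr}H=0$.

These are at most $Nm^2+N+1$ homogeneous real linear equations. Put $\gamma=k^2/(16\kappa p)$. Among the solutions with $\|H\|\le1$, choose $H$ to maximize

$$\operatorname{Tr}H^2-\gamma\,\phi(X+\Lambda(H)).$$

Comparison with $H=0$ shows that $\phi$ increases by at most

$$k/\gamma=16\kappa p/k\le128\kappa/s^2.\tag{7}$$

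Let $k_+$, $k_-$ and $k_0$ count the eigenvalues of $H$ equal to $1$, equal to $-1$, and lying in $(-1,1)$. Consider the Hermitian matrices $\Delta$ supported on the eigenvectors of the last kind. Require that $\Delta$ satisfy the linear equations and lie in the subspace that $\phi$ provides at $X+\Lambda(H)$. These $\Delta$ form a space of dimension at least $k_0^2-q'$.

For each such $\Delta$, the matrix $H+t\Delta$ is feasible for small $|t|$. Maximality gives $2\operatorname{Tr}\Delta^2\le\gamma\,d^2\phi/dt^2$. Summing over an orthonormal basis and using (6),

$$2(k_0^2-q')\le\gamma\kappa p=k^2/16.$$

Thus $k_0\le k/4$. Since $\operatorname{Tr}H=0$, we have $k_+\le k_-+k_0$, and so $k_-\ge k/2-k_0\ge k/4$. The new profile is admissible, and the Kraus rank has dropped to at most $7s/8$.

Repeat until the rank is at most $r$. By (7) the total increase is at most

$$\frac{128\kappa}{r^2}\sum_{l\ge0}\Big(\frac78\Big)^{2l}<\frac{550\kappa}{r^2}.\qquad∎$$

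## IV. Static Games with Low-Rank Inputs

The first application uses an exponential potential. The case $m=1$ is the state preparation game.

*Theorem 1. Let $0<\varepsilon\le1$. Consider a static game in which the reduced state of $\rho$ on each register has rank at most $m$. If*

$$r\ge100\,m\sqrt{N\ln(Nmd)}\,/\varepsilon,$$

*the game has a pure $\varepsilon$-equilibrium with exactly the payoffs of $\Phi^*$. No player gains more than $\varepsilon$ even by switching to an arbitrary channel.*

Proof. Take the supports as input spaces. For $\lambda>0$ put

$$\phi(X)=\frac1\lambda\ln\sum_j\operatorname{Tr}e^{\lambda(X_j-X_j^*)}.$$

Then $X_j\le X_j^*+\phi(X)I$ and $\phi(X^*)\le\lambda^{-1}\ln(Nmd)$. For Hermitian $A$ and $B$, in an eigenbasis of $A$ with eigenvalues $x_a$,

$$\frac{d^2}{dt^2}\operatorname{Tr}e^{A+tB}\Big|_{t=0}=\sum_{a,b}\frac{e^{x_a}-e^{x_b}}{x_a-x_b}|B_{ab}|^2\le\operatorname{Tr}(e^AB^2),$$

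because the quotient is at most $(e^{x_a}+e^{x_b})/2$. The logarithm contributes only a nonpositive term to the second derivative of $\phi$. Lemma 2 with $G=I$ gives $\sum_\alpha\Lambda_j(\Delta_\alpha)^2\le pm^2I$. Hence $\phi$ is a $(0,\lambda m^2)$-potential for every player.

Here $q'\le3Nm^2$, so $r^2\ge128q'$. Starting from $\Phi^*$, apply the Proposition to each player in turn. The final profile is admissible, has Kraus ranks at most $r$, and satisfies

$$\phi\le\frac{\ln(Nmd)}\lambda+\frac{550N\lambda m^2}{r^2}.$$

For the best $\lambda$ this is at most $47m\sqrt{N\ln(Nmd)}/r<\varepsilon/2$. Lemma 1 completes the proof. ∎

## V. Games with Arbitrary Entanglement

For $m=d$, Theorem 1 loses a factor $\sqrt{\ln d}$. A barrier built from the maps $\tau_j$ removes this loss and also covers dynamic games.

*Theorem 2. Let $0<\varepsilon\le1$. If $r\ge300Nd/\varepsilon$, every game, static or dynamic, has a pure $\varepsilon$-equilibrium with exactly the payoffs of $\Phi^*$. No player gains more than $\varepsilon$ even by switching to an arbitrary channel. For static games $r\ge300\sqrt N\,d/\varepsilon$ is enough.*

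Proof. Take $A_j=V_j$ and $m=d$. Fix a player $i$ and an admissible profile, with operators $X_j^0$.

*The barrier.* Let $g(x)=0$ for $x\le1$, and $g(x)=(x-1)e^{1-1/(x-1)}$ for $x>1$. This function is smooth and unbounded, $g'>0$ on $(1,\infty)$, and $g(2)=1$. For $\beta>0$ define the completely positive maps

$$\hat\tau_j(G)=\beta^{-1}\big(\tau_j(G)\oplus d^{-1}\operatorname{Tr}G\big),$$

whose second block is a scalar. They satisfy $\|\hat\tau_j(I)\|\le d/\beta$. Put $D_j=X_j-X_j^0$. For $y>\max_j\lambda_{\max}(D_j)$, set

$$G_j=(yI-D_j)^{-1},\qquad M_j=\hat\tau_j(G_j).$$

We define $\phi(X)$ as the solution $y$ of

$$\sum_j\operatorname{Tr}g(M_j)=1.\tag{8}$$

The left side vanishes for large $y$. It tends to infinity at the lower end of the range, because of the scalar blocks. Its derivative in $y$ is $-w$, where

$$w=\sum_j\operatorname{Tr}\big[g'(M_j)\,\hat\tau_j(G_j^2)\big].$$

Since $G_j^2\ge cG_j$ for some $c>0$, we have $w>0$ whenever the left side of (8) is positive. So the solution is unique, and it is smooth by the implicit function theorem.

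Equation (8) forces some $M_j$ to have an eigenvalue above $1$. At $X^0$ we have $G_j=I/y$, and therefore

$$\phi(X^0)<d/\beta,\qquad\text{while always}\quad X_j\le X_j^0+\phi(X)I.\tag{9}$$

Equation (8) also gives $\|M_j\|\le2$, that is,

$$\|\tau_j(G_j)\|\le2\beta,\qquad\operatorname{Tr}G_j\le2d\beta.\tag{10}$$

The first block of $M_j$ thus has trace at most $2d$, and fewer than $4d$ of its eigenvalues exceed $1/2$. Let $\Pi_j$ be the spectral projection of $M_j$ for the eigenvalues above $1/2$. Its rank is at most $4d$.

*The second variation.* We claim that $\phi$ is a $(16Nd^2,\,8d\beta)$-potential. Write $\Lambda_j=\Lambda_j(\Delta)$, and restrict $\Delta$ by

$$\Pi_j\,\hat\tau_j(G_j\Lambda_jG_j)\,\Pi_j=0\qquad(j=1,\dots,N).\tag{11}$$

These are at most $16Nd^2$ real linear conditions. Differentiate (8) along $X+t\Lambda(\Delta)$. Since $g'(M_j)$ is supported on $\Pi_j$, condition (11) gives $\dot y=0$ at $t=0$. It follows that

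$$\dot M_j=\hat\tau_j(G_j\Lambda_jG_j),\qquad\ddot M_j=2B_j-\ddot y\,\hat\tau_j(G_j^2),\qquad B_j=\hat\tau_j(G_j\Lambda_jG_j\Lambda_jG_j).$$

Differentiate once more, using the Daleckii–Krein formula [16] in an eigenbasis of each $M_j$, with eigenvalues $\mu_a$:

$$w\,\ddot y=\sum_j\Big(2\operatorname{Tr}[g'(M_j)B_j]+\sum_{a,b}\frac{g'(\mu_a)-g'(\mu_b)}{\mu_a-\mu_b}\,|(\dot M_j)_{ab}|^2\Big).\tag{12}$$

The quotient means $g''(\mu_a)$ when $\mu_a=\mu_b$.

In the double sum, a term vanishes by (11) if both eigenvalues exceed $1/2$. It also vanishes if both are at most $1$. Only the pairs with one eigenvalue above $1$ and the other at most $1/2$ remain. For these the gap is at least $1/2$, so the double sum is at most

$$4\operatorname{Tr}\big[g'(M_j)\,\dot M_j(I-\Pi_j)\dot M_j\big].\tag{13}$$

The block matrix $\begin{pmatrix}M_j&\dot M_j\\ \dot M_j&B_j\end{pmatrix}$ is positive. Indeed, it is the blockwise image under $\hat\tau_j$ of $CC^\dagger$, where $C$ is the column with entries $G_j^{1/2}$ and $G_j\Lambda_jG_j^{1/2}$. For a vector $v$ put $z=(I-\Pi_j)\dot M_jv$. Positivity gives

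$$\|z\|^4=|\langle z,\dot M_jv\rangle|^2\le\langle z,M_jz\rangle\langle v,B_jv\rangle\le\tfrac12\|z\|^2\langle v,B_jv\rangle.$$

Hence $\dot M_j(I-\Pi_j)\dot M_j\le B_j/2$. By (12) and (13),

$$w\,\ddot y\le4\sum_j\operatorname{Tr}[g'(M_j)B_j].$$

Now sum over an orthonormal family satisfying (11). By (5) and (10), the operators $B_j$ sum to at most $2pd\beta\,\hat\tau_j(G_j^2)$. So the numbers $\ddot y$ sum to at most $8d\beta p$, which proves the claim.

*Conclusion.* Here $q'\le18Nd^2$, so the Proposition applies when $r\ge48\sqrt N\,d$. This holds under either hypothesis of the theorem. By (9), the rank of $\Phi_i$ can be brought down to $r$ with

$$X_j\le X_j^0+\Big(\frac d\beta+\frac{4400\,d\beta}{r^2}\Big)I\qquad\text{for all }j.$$

For $\beta=r/\sqrt{4400}$ the bracket is at most $133d/r$. Start from $\Phi^*$ and treat the players in turn, with a new barrier for each. We obtain $X_j\le X_j^*+\delta I$ with $\delta=133Nd/r$.

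In a static game the maps $\tau_j$ never change, so one barrier with $X^0=X^*$ serves all the players. Its final value is at most $d/\beta+4400Nd\beta/r^2$. For the best $\beta$ we may take $\delta=133\sqrt N\,d/r$.

In both cases $2\delta<\varepsilon$, and Lemma 1 applies. ∎

## VI. Games without Equilibrium

The lower bounds need only two players and no referee's register.

*Theorem 3. In each case below there is a static two-player zero-sum game on $\mathbb C^d\otimes\mathbb C^d$, with a pure initial state, that has no pure $\varepsilon$-equilibrium.*

*(a) $r<d^2$ and $\varepsilon=0$.*

*(b) $d\ge4$, $r\le d(d-1)/4$ and $\varepsilon<\frac1{12}\min\{1,d/r\}$.*

*(c) $d\ge d_0$, $r\le d^{1/4}$ and $\varepsilon<c\min\{1,\sqrt{\ln d}/r\}$. Here $c>0$ and $d_0$ are absolute constants, and the initial state is a product state.*

Proof. Take $|\psi\rangle=m^{-1/2}\sum_{a=1}^m|aa\rangle$, with $m=\min\{d,r\}$ in (a) and (b), and $m=1$ in (c). Put $P_2=-P_1=P$ and $f=f_2$.

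An extreme channel with input dimension $m$ has at most $m$ Kraus operators [17]. Since $m\le r$, each player can reach within $S_i$ his best payoff over all channels. In each game below, player 1 has a channel that forces $f=0$. Adding the two players' possible gains, we see that a pure $\varepsilon$-equilibrium must satisfy

$$v(\Phi_1):=\max_\Psi f(\Phi_1,\Psi)\le2\varepsilon.\tag{14}$$

We bound $v(\Phi_1)$ from below. We use only that $\Omega=(\Phi_1\otimes\mathrm{id})(|\psi\rangle\langle\psi|)$ has rank at most $r$ and second marginal $I/m$ on $\mathbb C^m$.

(a) Let $P=\frac12(F-I/d)$, where $F$ is the swap. Player 1 forces $f=0$ by always outputting $I/d$. Let $M$ be Hermitian and $O$ traceless Hermitian. For small $|t|$ the map

$$\Psi(Y)=\operatorname{Tr}(Y)\,I/d+t\operatorname{Tr}(MY)\,O$$

is a channel, and it gives $f=\frac t2\operatorname{Tr}[(O\otimes M)\Omega]$. If $v(\Phi_1)\le0$, all these traces vanish. Then $\Omega=I/(dm)$, whose rank $dm$ exceeds $r$. This is a contradiction.

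(b) The test below is modelled on the estimates for quantum data hiding [18]. Put $n=\lceil2r/m\rceil$. The hypotheses give $2n\le d$ and $n\le3r/m$. Let $Q$ project onto a subspace $\mathbb C^n\subset V_1$, and fix a subspace $\mathbb C^n\otimes\mathbb C^2\subset V_2$. Define

$$P=\tfrac12(F-I/n)\otimes Z+(I-Q)\otimes I.$$

Here $F$ swaps the two copies of $\mathbb C^n$, $Z=|+\rangle\langle+|-|-\rangle\langle-|$ acts on $\mathbb C^2$, and the first term is extended by zero. The two terms have orthogonal supports, so $\|P\|\le1$. Player 1 forces $f=0$ by outputting $Q/n$.

Let $\omega=(Q\otimes I)\Omega(Q\otimes I)$, regarded as an operator on $\mathbb C^n\otimes\mathbb C^m$, and write $\operatorname{Tr}\omega=1-\eta$. Its second marginal satisfies $\omega_2\le I/m$. Let $\Pi$ project onto the support of $\omega$, and put

$$\Sigma=2\Pi-I=\sum_{a,b}|a\rangle\langle b|\otimes\Sigma_{ab},\qquad Y=\omega-\frac In\otimes\omega_2.$$

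Since $\operatorname{Tr}Y=0$ and $\operatorname{rank}\Pi\le r\le nm/2$,

$$\operatorname{Tr}(\Sigma Y)=2\operatorname{Tr}(\Pi Y)\ge2\Big(1-\eta-\frac r{nm}\Big)\ge1-2\eta.$$

Let player 2 apply

$$x\mapsto\frac1{2\sqrt n}\sum_\pm\sum_{a,b}|a,\pm\rangle\otimes|b,\pm\rangle\otimes(\delta_{ab}I\pm\Sigma_{ab})x$$

and keep only the first factor. This map is an isometry, because $\Sigma$ is Hermitian and $\Sigma^2=I$. The adjoint of the resulting channel $\Psi$ satisfies

$$\Psi^\dagger(|a\rangle\langle b|\otimes Z)=\Sigma_{ba}/n.$$

So $\mathrm{id}\otimes\Psi^\dagger$ sends $(F-I/n)\otimes Z$ to $\frac1n\big(\Sigma-\frac In\otimes\operatorname{Tr}_1\Sigma\big)$. Therefore

$$v(\Phi_1)\ge\frac{\operatorname{Tr}(\Sigma Y)}{2n}+\eta\ge\frac1{2n}.$$

By (14), $\varepsilon\ge1/(4n)\ge m/(12r)=\frac1{12}\min\{1,d/r\}$.

(c) Put $n=2r$ and $u=\min\{1,\sqrt{\ln d}/(2n)\}$. For large $d$ we have $n\le d$ and $u\ge1/n$. Let

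$$\Gamma=n^{-1/2}\sum_\alpha\xi_\alpha\Delta_\alpha,$$

where the $\xi_\alpha$ are independent standard Gaussians and the $\Delta_\alpha$ form an orthonormal basis of the traceless Hermitian $n\times n$ matrices. By the standard norm bound for Gaussian matrices [19], $\Pr(\|\Gamma\|\le C_0)\ge1/2$ for an absolute constant $C_0$. Put $C_1=C_0+1$.

Fix a state $\omega$ on $\mathbb C^n$ of rank at most $r$. Choose a projection $\Pi$ of rank $r$ whose range contains its support, and put $\Sigma=2\Pi-I$. Then $\operatorname{Tr}\Sigma=0$ and $\operatorname{Tr}(\Sigma\omega)=1$. By symmetry, the event

$$\mathcal E=\{\|\Gamma\|\le C_0,\ \operatorname{Tr}(\Gamma\omega)\ge0\}$$

has probability at least $1/4$. Translating $\Gamma$ by $u\Sigma$ translates $\xi$ by a vector $h$ with $|h|^2=n^2u^2\le\frac14\ln d$. The Cauchy–Schwarz inequality for the Gaussian density gives $\Pr(\mathcal E+h)\ge\Pr(\mathcal E)^2e^{-|h|^2}$. Thus

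$$\Pr\big(\|\Gamma\|\le C_1,\ \operatorname{Tr}(\Gamma\omega)\ge u\big)\ge d^{-1/4}/16.\tag{15}$$

By the volume bound, the states of rank at most $r$ contain a $u/(2C_1)$-net in trace norm of size at most

$$(1+4C_1/u)^{n^2}=e^{O(\sqrt d\ln d)}.$$

Take $d$ independent copies $\Gamma_1,\dots,\Gamma_d$. For a given net point, all of them miss the event in (15) with probability at most $e^{-d^{3/4}/16}$. So for large $d$ there is a realization in which every net point has a successful copy.

Put $O_x=\Gamma_x/C_1$ if $\|\Gamma_x\|\le C_1$, and $O_x=0$ otherwise. Every state $\omega$ of rank at most $r$ then satisfies $\max_x\operatorname{Tr}(O_x\omega)\ge u/(2C_1)$. With $Q$ the projection onto $\mathbb C^n\subset V_1$, let

$$P=\sum_{x=1}^dO_x\otimes|x\rangle\langle x|+(I-Q)\otimes I.$$

Again $\|P\|\le1$, and player 1 forces $f=0$ by outputting $Q/n$. If his output has rank at most $r$ and weight $\eta$ outside $\mathbb C^n$, then

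$$v(\Phi_1)\ge(1-\eta)\frac u{2C_1}+\eta\ge\frac u{2C_1}.$$

By (14), the assertion holds with $c=1/(16C_1)$. ∎

## VII. Remarks

Let $r(d,\varepsilon)$ be the least ancilla dimension for which every $N$-player game has a pure $\varepsilon$-equilibrium. The games of Theorem 3 extend to any $N$ by adding dummy players. For fixed $N$, $d\ge4$ and $0<\varepsilon<1/12$ we have therefore shown that

$$r(d,\varepsilon)=\Theta\big(\min\{d/\varepsilon,\ d^2\}\big),\qquad r(d,0)=d^2.$$

For static games with a pure product initial state, the least dimension is $\Theta(\sqrt{\ln d}/\varepsilon)$ when $d$ is large and $d^{-1/5}\le\varepsilon<c$.

In terms of hardware, consider registers of $n$ qubits in these ranges, with $\varepsilon\ge2^{-n}$. Each player needs $n+\log_2(1/\varepsilon)+O(1)$ ancillary qubits, where the exact theorem needs $2n$. With a product initial state he needs only $\frac12\log_2n+\log_2(1/\varepsilon)+O(1)$. The saving over sampling comes from coherence: $k$ Kraus operators can be recombined in $k^2$ real directions, while a classical mixture can be reweighted in only $k$.

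Three points remain open. We have not determined the optimal dependence on $N$, although in the classical problem a logarithmic dependence suffices [8]. For intermediate input ranks $m$, we do not know whether Theorem 1 is sharp. Finally, our proofs establish existence and do not give an efficient algorithm.
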